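\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\uF}{\underline{\mathbb F}_2}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uM}{\underline{M}}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\tH}{\tilde H}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\res}{\operatorname{res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
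\numberwithin{equation}{section}

\begin{document}

\title{Universality of the $RO(G)$-graded cohomology of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $RO(G)$-graded Bredon cohomology of a point, with $G$ ranging over finite $2$-groups, is universal in two senses. First, the mod $2$ cohomology of any finite $G$-CW-complex is a formal difference of sums of shifted copies of the cohomology of a point for a larger group. Second, every integer sequence computable in linear space is an integer combination of Betti numbers of points along rays in $RO(G)$. The second result holds with Burnside ring, integer and mod $2$ coefficients.

It follows that the known computations for small groups cannot be extended to all finite groups. There is one finite group for which the computation is PSPACE-hard, no finite table of formulas gives the answer, and the linear relations among the Betti numbers are undecidable.
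\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, Bredon cohomology \cite{Bre67} with coefficients in a Mackey functor $\uM$ is graded on the real representation ring $RO(G)$. The first groups that one needs are the coefficients $\tH^\alpha_G(S^0;\uM)$, usually called the cohomology of a point. The cases of greatest interest are the Burnside ring Mackey functor $\uA$ and the constant Mackey functors $\uZ$ and $\uF$. With $\uZ$-coefficients, for instance, these groups are an input to the solution of the Kervaire invariant problem \cite{HHR16}.

They have been determined one family of groups at a time. Stong and Lewis treated $C_p$ \cite{Lew88}. Basu and Ghosh treated $C_{pq}$ \cite{BG19}, and presented the answer as a finite list of tables indexed by the signs and parities of the fixed point dimensions of $\alpha$. Further cyclic groups were studied by Zeng \cite{Zen17}, Basu and Dey \cite{BD24}, and Dugger and Hazel \cite{DH26}, and Zhang \cite{Zha26} has recently given a complete answer for cyclic groups with $\uZ$-coefficients. For elementary abelian $2$-groups and $\uF$-coefficients, Holler and Kriz \cite{HK17} and Hausmann and Schwede \cite{HS24} described the gradings $V+n$, where $V$ is an actual representation. As Dugger and Hazel emphasize, the difficulty lies in the gradings in which representations occur with both signs.

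This work raises two questions. Does every finite group admit a table of answers, however long? And how much does the cohomology of a point say about other $G$-spaces? We show that the answer to the first question is no, and that the reason is a strong answer to the second: after enlarging the group, the point determines the cohomology of every finite complex.

\subsection{A stable freeness theorem}
The freeness theorems of \cite{Lew88,FL04,BG19} express the homology or cohomology of certain complexes with even cells as a sum of shifted copies of that of orbits. They are not expected to hold for groups containing $C_{p^2}$ or $C_p\times C_p$ (see \cite[\S 1.2]{BG19}). If we allow a change of groups, and allow summands to be cancelled, then no hypothesis on the cells is needed (Theorem \ref{stable}).

\begin{thma}
Let $G$ be a finite $2$-group and $X$ a finite pointed $G$-CW-complex. There are a finite $2$-group $\Gamma$, homomorphisms $\pi_1,\dots,\pi_s\colon\Gamma\to G$, elements $\beta_1,\dots,\beta_s\in RO(\Gamma)$ and an integer $r\le s$ such that
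$$\tH^\star_G(X;\uF)\oplus\bigoplus_{i\le r}\tH_\Gamma^{\pi_i^*\star+\beta_i}(S^0;\uF)\;\cong\;\bigoplus_{i>r}\tH_\Gamma^{\pi_i^*\star+\beta_i}(S^0;\uF)$$
as $RO(G)$-graded modules over $\tH^\star_G(S^0;\uF)$.
\end{thma}

This is in the spirit of the theorem of Kan and Thurston \cite{KT76} that every connected space has the homology of a group. The proof is geometric. If a normal subgroup $N$ acts on a space, the mod $2$ chains split according to the isotropy in $N$, and this lets us isolate the part on which $N$ acts freely. Starting from the plane with its dihedral symmetry, we obtain in this way a circle, then the cone on any finite $G$-set, and finally any simplicial $G$-complex.

\subsection{Computations of $\tH^\star_G(S^0)$}
For a finitely generated Abelian group $J$, put $b(J)=\dim_{\F}J/2J$. We refer to this as the Betti number of $J$. A function $f\colon\N\to\Z$ is \emph{computable in linear space} if a Turing machine, given $n$ in binary, produces $f(n)$ in binary using $O(\log(n+2))$ tape cells, including those of the output. There is no restriction on the running time. Examples are the characteristic function of the primes, Ramanujan's function $\tau(n)$, and the number of solutions modulo $n$ of a fixed system of polynomial equations. We prove (Theorems \ref{univ2} and \ref{univ})

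\begin{thmb}
Let $\uM$ be $\uA$, $\uZ$ or $\uF$, and let $f\colon\N\to\Z$ be computable in linear space. There are a finite $2$-group $G$ and finitely many subgroups $H_i$, elements $\alpha_i,\beta_i\in RO(G)$ and integers $c_i$ such that
$$f(n)=\sum_i c_i\; b\big(H_G^{\alpha_i+n\beta_i}(G/H_i;\uM)\big)\qquad\text{for all } n\ge 0.$$
For $\uZ$ and $\uF$ one may take $H_i=G$ for all $i$.
\end{thmb}

To state the consequences, we specify $\alpha\in RO(G)$ by the multiplicities of the irreducible representations, written in binary. By a \emph{table} we mean a finite expression in these multiplicities and integer constants, built from addition, subtraction, multiplication, division with remainder, and case distinctions by inequalities. The Betti numbers in \cite{Lew88,BG19} are given by tables in this sense, and so is every piecewise quasi-polynomial function. We prove (Theorem \ref{hard} and Proposition \ref{upper})

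\begin{thmc}
There is a finite $2$-group $G$ for which the following hold, with $\uM$ any of $\uA$, $\uZ$, $\uF$.
\begin{enumerate}
\item[a)] Computing the numbers $b(H^\alpha_G(G/H;\uM))$ from $\alpha$ and $H$ is PSPACE-hard.
\item[b)] These numbers are not given by tables.
\item[c)] It is undecidable whether a given integer combination of the numbers $b(H_G^{\alpha_i+n\beta_i}(G/H_i;\uM))$ vanishes for all $n\ge0$.
\end{enumerate}
For $\uZ$ and $\uF$ only the orbit $G/G$ is needed. For $\uF$ and any fixed finite group the Betti numbers are computable in quadratic space, so that the problem in a) is PSPACE-complete.
\end{thmc}

Statements b) and c) do not depend on any conjecture of complexity theory. The reductions in a) make a bounded number of queries, which are chosen in advance.

For Theorem B we build a finite complex, with an action of an elementary abelian $2$-group, whose cohomology counts the accepting runs of a counter machine. We then apply Theorem A. The encoding of counter machines by binomials goes back to Mayr and Meyer \cite{MM82}. Results of a similar flavour were proved by Anick \cite{Ani85} for loop space homology and by Grabowski \cite{Gra12} for $\ell^2$-cohomology. The main new point in our encoding is that gradings with both signs can test whether a counter is zero.

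The groups that we construct are large and in general non-Abelian. We do not prove the analogous statements for odd primes or for Abelian groups. Theorem B concerns combinations of Betti numbers, and makes no claim that a single cohomology group has Betti number $f(n)$.

\subsection{Organization of the paper}
Section \ref{prelim} sets up chain complexes, change of groups and norms. In Section \ref{class} we study the complexes which can be obtained from representation spheres, and in Section \ref{free} we prove Theorem A. Theorem B is proved for $\uF$ in Section \ref{machines}, and for the other coefficients in Section \ref{coeff}. Section \ref{appl} contains the proof of Theorem C.

\medskip
\noindent{\bf Notation.} All groups are finite $2$-groups, except in Proposition \ref{upper}. The coefficients are $\uF$ when they are not displayed. We write $|\alpha|$ for the dimension of $\alpha$, and $\sigma$ for the sign representation of $C_2$. For an unpointed $G$-space $K$, we write $\widetilde K$ for the cofibre of $K_+\to S^0$.

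\section{Preliminaries}\label{prelim}

This section collects the standard facts that reduce our problems to linear algebra. A $G$-space is a finite $G$-CW-complex. The explicit spaces that we use admit equivariant triangulations, which we subdivide as needed.

\subsection{Chain complexes}
Let $\KK(G)$ be the homotopy category of bounded complexes of finitely generated permutation $\F[G]$-modules. Since $G$ is a $2$-group, a direct summand of a permutation module is again a permutation module. We write $M[1]$ for the suspension and $M^*$ for the linear dual.

A pointed $G$-space $X$ has a reduced cellular chain complex $C(X)\in\KK(G)$. The functor $C$ takes smash products to tensor products and cofibre sequences to triangles. The category $\KK(G)$ is the perfect derived category of $\uF$-modules, and $C(S^V)$ is invertible in it (see \cite{BGa23,Zen17}). For $\alpha=V-W$ we put $S^\alpha=C(S^V)\otimes C(S^W)^*$. Then
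\begin{equation}\label{formula}
\tH^\alpha_G(X)\cong\KK(G)\big(C(X),S^\alpha\big)\cong H_0\big((C(X)^*\otimes S^\alpha)^G\big).
\end{equation}
This formula is valid for all finite groups, and also with $\Z$ in place of $\F$.

\begin{lemma}\label{filt}
Let $0=M_{n+1}\to M_n\to\cdots\to M_0=M$ be maps in $\KK(G)$. Suppose that the cone of $M_{j+1}\to M_j$ is $P^j[-j]$ for a permutation module $P^j$. Then $M$ is isomorphic to the complex $P^0\to\cdots\to P^n$ whose differentials are the connecting maps.
\end{lemma}

\begin{proof}
By descending induction, $M_{j+1}$ is the complex $P^{j+1}\to\cdots\to P^n$. The object $M_j$ is the cone of a map $P^j[-j-1]\to M_{j+1}$. Such a map is represented by a module map $P^j\to P^{j+1}$ which is killed by the next differential.
\end{proof}

\subsection{Change of groups}
For a homomorphism $\pi\colon\Gamma\to G$, the restriction $\pi^*$ has the right adjoint
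$$\pi_*M=\Ind_{\pi(\Gamma)}^G\big(M^{\ker\pi}\big).$$
Both functors preserve permutation modules. We have $(\pi'\pi)_*=\pi'_*\pi_*$, and the projection formula $\pi_*(M\otimes\pi^*M')\cong\pi_*M\otimes M'$. For $f\colon G'\to G$, the double coset formula reads
\begin{equation}\label{mackey}
f^*\pi_*M\cong\bigoplus_{g\in f(G')\backslash G/\pi(\Gamma)}(p_g)_*\,q_g^*M,
\end{equation}
where $p_g,q_g$ are the projections of $\{(x,y)\in G'\times\Gamma: f(x)=g\pi(y)g^{-1}\}$. If $\pi$ is surjective with kernel $N$, then $\pi_*\pi^*M\cong M$ and $\pi_*(C(X)^*)\cong C(X/N)^*$. In particular, inflation along a surjection does not change the cohomology of a point with constant coefficients. The projection formula also gives
\begin{equation}\label{push}
H_0\big((\pi_*S^\beta\otimes S^\alpha)^G\big)\cong\tH_\Gamma^{\pi^*\alpha+\beta}(S^0).
\end{equation}

\subsection{Norms}
We need an algebraic version of the norm of \cite{HHR16}, for subgroups of index $2$.

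\begin{lemma}\label{norm}
There is an operation $\Sq$ from isomorphism classes in $\KK(H)$ to isomorphism classes in $\KK(H\wr C_2)$ with the following properties.
\begin{enumerate}
\item[a)] $\Sq C(X)\cong C(X\wedge X)$.
\item[b)] $\Sq(M\otimes M')\cong\Sq M\otimes\Sq M'$.
\item[c)] $\Sq(M\oplus M')\cong\Sq M\oplus\Sq M'\oplus\Ind_{H\times H}^{H\wr C_2}(M\boxtimes M')$.
\item[d)] $\Sq(\pi_*M)\cong(\pi\wr C_2)_*\Sq M$.
\end{enumerate}
In particular $\Sq S^\beta\cong S^{\hat\beta}$ for some $\hat\beta\in RO(H\wr C_2)$.
\end{lemma}

\begin{proof}
First let $M$ be concentrated in non-negative degrees, and let $M_\bullet$ be the corresponding simplicial permutation module. Define $\Sq M$ as the normalized complex of the levelwise tensor square $M_\bullet\otimes M_\bullet$. This is a bounded complex of permutation modules. Chain homotopies correspond to simplicial homotopies, and any functor applied levelwise preserves these \cite{DP61}. Hence $\Sq M$ depends only on the homotopy type of $M$.

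Replace $X$ by a finite simplicial $H$-set. Then all four identities hold levelwise, and the Eilenberg--Zilber theorem converts levelwise tensor products into tensor products of complexes.

By a) we have $\Sq(\F[1])=S^{1+\sigma}$. For general $M$ put $\Sq M=S^{-j(1+\sigma)}\otimes\Sq(M[j])$ with $j$ large. This is independent of $j$ by b), and the identities persist by the projection formula. The last assertion follows from a) and b).
\end{proof}

\section{Complexes obtained from representation spheres}\label{class}

Here we introduce the class of complexes for which the conclusion of Theorem A holds, and give two ways to construct its members.

\begin{defn}
An object of $\KK(G)$ is \emph{basic} if it has the form $\pi_*S^\beta$ for some $\pi\colon\Gamma\to G$ and $\beta\in RO(\Gamma)$. Let $\RR(G)$ be the class of objects $M$ such that $M\oplus P\cong P'$ for some finite direct sums $P,P'$ of basic objects.
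\end{defn}

The class $\RR(G)$ contains every $S^\alpha$ and every permutation module. Note that the definition involves only direct sums, and not cones. This is what allows us to compute dimensions.

\begin{prop}\label{closure}
\begin{enumerate}
\item[a)] If two of $M$, $M'$ and $M\oplus M'$ lie in $\RR(G)$, so does the third.
\item[b)] The classes $\RR$ are closed under $\pi_*$, $\pi^*$ and tensor products.
\item[c)] Let $I$ be a finite $G$-set, and $(Y_v)_{v\in I}$ a $G$-equivariant family of pointed spaces. If $C(Y_v)\in\RR(G_v)$ for every $v$, where $G_v$ is the stabilizer, then $C(\bigwedge_{v\in I}Y_v)\in\RR(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement a) is immediate from the definition. By a), it suffices to check b) on basic objects. The case of $\pi_*$ is clear, and that of $\pi^*$ follows from \eqref{mackey}. An external tensor product of basic objects is basic, and we restrict it to the diagonal.

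Next we show that $\Sq$ preserves $\RR$. By Lemma \ref{norm} d) it preserves basic objects, so by Lemma \ref{norm} c) it takes their direct sums into $\RR$. If $M\oplus P\cong P'$, then
$$\Sq M\oplus\Sq P\oplus\Ind(M\boxtimes P)\cong\Sq P',$$
and $\Sq M\in\RR$ by a) and b).

We prove c) by induction on $|I|$. If $I$ has more than one orbit, we use closure under tensor products. If $I$ is a single orbit with more than one point, it is the union of two orbits $I_1,I_2$ of a subgroup $H$ of index $2$. Put $Y'=\bigwedge_{v\in I_1}Y_v$. Then $\bigwedge_{v\in I}Y_v$ is the restriction of $Y'\wedge Y'$ along the usual embedding $G\to H\wr C_2$, and Lemma \ref{norm} a) applies.
\end{proof}

Now let $N$ be an Abelian normal subgroup of $\Gamma$, with quotient $\pi\colon\Gamma\to G$. For $L\le N$, let $\Gamma_L$ be the normalizer of $L$, and put $G_L=\Gamma_L/N$. For a pointed $\Gamma$-space $X$, define the pointed $G$-space
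$$X_\fr=\Big(X\Big/\bigcup_{1\ne L\le N}X^L\Big)\Big/N.$$
It is the one-point compactification of the orbit space of the set on which $N$ acts freely.

\begin{prop}\label{strata}
If $C(X^L)\in\RR(\Gamma_L/L)$ for all $L\le N$, then $C(X_\fr)\in\RR(G)$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{split}
\pi_*C(X)\cong\bigoplus_{[L]}\Ind_{G_L}^G C\big((X^L)_\fr\big).
\end{equation}
The sum is over $\Gamma$-conjugacy classes of subgroups of $N$, and $(X^L)_\fr$ is formed with respect to $N/L\le\Gamma_L/L$. (For $N=\Gamma$, compare the splitting of mod $p$ Bredon homology by isotropy in \cite{Kri20}.)

The complex $C(X)^N$ has a basis consisting of the sums $\bar c$ of the $N$-orbits of cells $c$. If a cell $c'$ occurs in the boundary of a translate of $c$, then the stabilizers satisfy $N_c\le N_{c'}$. The incidence number $[nc:c']$ depends only on the coset $nN_{c'}$. Hence the coefficient of $c'$ in $\partial\bar c$ is
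$$[N_{c'}:N_c]\sum_{n\in N/N_{c'}}[nc:c'].$$
This vanishes mod $2$ unless $N_c=N_{c'}$, and in that case it is the incidence number in the orbit space. So the complex splits according to the stabilizer, which proves \eqref{split}.

The left side of \eqref{split} lies in $\RR(G)$. For $L\ne1$, the space $X^L$ again satisfies the hypothesis, with the smaller group $N/L$. By induction on $|N|$, the summands with $L\neq 1$ lie in $\RR(G)$. Therefore so does the remaining summand $C(X_\fr)$.
\end{proof}

\section{The stable freeness theorem}\label{free}

We now prove Theorem A in three steps. For a finite $G$-set $A$, the space $\widetilde A$ is a graph with two vertices $0$ and $\infty$ and one edge for each element of $A$. Its chain complex is the augmentation $\F[A]\to\F$, in degrees $1$ and $0$. The first two steps show that these complexes lie in $\RR(G)$.

\begin{lemma}\label{square}
Let $C_2\times C_2$ act on $A=C_2\sqcup C_2$, with the $i$-th factor acting on the $i$-th summand. Then $C(\widetilde A)\in\RR(C_2\times C_2)$.
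\end{lemma}

\begin{proof}
Let $D=C_2\wr C_2$ be the dihedral group of order $8$, acting on $U=\R^2$. We apply Proposition \ref{strata} to $S^U$ and the centre $N=\{\pm1\}$. The fixed set is $S^0$, and $(S^U)_\fr=\Sigma T_+$, where $T=S(U)/N$. Squaring of complex numbers identifies $T$ with the circle $x^2+y^2=1$, on which $D/N\cong C_2\times C_2$ acts by changing the signs of $x$ and $y$. Thus $C(T_+)\in\RR(C_2\times C_2)$.

Next consider the torus $T\times T$, with coordinates $(x_1,y_1,x_2,y_2)$. Let $D$ act by changing the signs of $x_1$ and $x_2$ and by interchanging the two circles. Let a further group $N=C_2$ change the signs of $y_1$ and $y_2$ simultaneously. By Proposition \ref{closure}, the chain complex of $(T\times T)_+$ lies in $\RR(D\times N)$.

The orbit space $(T\times T)/N$ consists of two copies of the square $\square=[-1,1]^2$, given by $y_1y_2\ge0$ and $y_1y_2\le0$, glued along their boundary. Each copy is preserved by $D$. The fixed set of $N$ is the set $A$ of the four corners. By Proposition \ref{strata}, the chain complex of $(\square\cup_\partial\square)/A$ lies in $\RR(D)$.

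This space retracts equivariantly onto $\square/A\simeq\widetilde A$, and the quotient by the retract is $S^U$. So its chain complex is $C(\widetilde A)\oplus S^U$, and $C(\widetilde A)\in\RR(D)$. Now restrict to the subgroup generated by the reflections in the two diagonals of the square.
\end{proof}

\begin{prop}\label{star}
For every finite $G$-set $A$, we have $C(\widetilde A)\in\RR(G)$.
\end{prop}

\begin{proof}
Let $A^\sharp$ be the $(G\times C_2)$-set $A\sqcup C_2$, where $G$ acts on the first summand and $C_2$ on the second. The space $\widetilde{A^\sharp}$ is the cone of the map $A_+\to S^\sigma$ which sends $A$ to $0$. Since the transfer from the trivial group to $C_2$ is zero mod $2$,
\begin{equation}\label{sharp}
C(\widetilde{A^\sharp})^{C_2}\cong C(\widetilde A)\oplus\F[1].
\end{equation}
It therefore suffices to prove that $C(\widetilde{A^\sharp})\in\RR(G\times C_2)$. We do this by induction on $|A|$, for all $G$ at once. For $|A|=0$ the complex is $S^\sigma$, and for $|A|=1$ it is $\F[C_2][1]$.

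Let $|A|\ge2$. As $G$ is a $2$-group, $A$ is a disjoint union of nonempty sets $A_1,A_2$ which $G$ permutes through a character $\chi\colon G\to\{\pm1\}$, possibly trivial. Put
$$G'=G\times C_2,\qquad A_3=C_2,\qquad B=A^\sharp=A_1\sqcup A_2\sqcup A_3 .$$
We must show that $C(\widetilde B)\in\RR(G')$. Introduce one more group $C_2$, and for the rest of the proof let $\sigma$ and $\sharp$ refer to this new group. It acts diagonally on
$$Y=\widetilde{A_1^\sharp}\wedge\widetilde{A_2^\sharp}\wedge\widetilde{A_3^\sharp}.$$
The first two factors are covered by the induction hypothesis, and the third by Lemma \ref{square}. So Proposition \ref{closure} gives $C(Y)\in\RR(G'\times C_2)$.

Let $Y_j\subset Y$ consist of the base point and the points with at most $j$ coordinates outside the subspaces $S^\sigma\subset\widetilde{A_i^\sharp}$. Put $V=\sigma\oplus\sigma\chi$ and $B'=A_1\times A_2\times A_3$. Recall that $G'$ permutes the first two factors of $Y$ through $\chi$. We read off the following.
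\begin{enumerate}
\item[i)] $Y_0=S^{V+\sigma}$, and $Y_1$ is the cone of a map $B_+\wedge S^V\to Y_0$. On each summand, this map is the inclusion of a hyperplane with normal line $\sigma$. Hence $C(Y_1)\otimes S^{-V}\cong C(\widetilde{B^\sharp})$.
\item[ii)] $Y_2/Y_1=Z\wedge S^\sigma$, where $C_2$ acts trivially on $Z$.
\item[iii)] $Y/Y_2=B'_+\wedge S^{2+\chi}$.
\end{enumerate}

Apply the exact functor $\Psi(M)=(M\otimes S^{-V})^{C_2}$, which takes $\RR(G'\times C_2)$ to $\RR(G')$. The orbit space $S^{\sigma\chi}/C_2$ is an interval with trivial $G'$-action, so $(S^{-\sigma\chi})^{C_2}\cong0$. By ii) and the projection formula, $\Psi C(Y_2/Y_1)\cong0$. The map $(x,y)\mapsto(x^2-y^2,2xy)$ identifies $S^V/C_2$ with $S^{1+\chi}$, so $(S^{-V})^{C_2}\cong S^{-1-\chi}$. By iii), $\Psi C(Y/Y_2)\cong\F[B'][1]$. Together with i) and \eqref{sharp}, this gives a triangle
$$\F[B']\longrightarrow C(\widetilde B)\oplus\F[1]\longrightarrow\Psi C(Y)\longrightarrow\F[B'][1].$$

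We claim that the first map is zero. On an orbit $G'/H\subset B'$, it is an element of $H_0$ of the $H$-invariants of $C(\widetilde B)\oplus\F[1]$. That group is the cokernel of the augmentation $\F[B]^H\to\F$. It vanishes because $H$ fixes a point of $A_3\subset B$. Hence
$$\Psi C(Y)\cong C(\widetilde B)\oplus\F[1]\oplus\F[B'][1],$$
and $C(\widetilde B)\in\RR(G')$.
\end{proof}

\begin{theorem}\label{stable}
For every finite pointed $G$-CW-complex $X$, we have $C(X)^*\in\RR(G)$. Consequently, Theorem A holds.
\end{theorem}

\begin{proof}
Up to equivariant homotopy, $X$ is a finite simplicial $G$-complex $K$, and $\widetilde K\simeq\Sigma X$. After barycentric subdivision, $K$ has two further properties:
\begin{itemize}
\item a set of vertices is a simplex as soon as any two of them span an edge;
\item the stabilizer of a simplex fixes it pointwise.
\end{itemize}
We prove that $C(\widetilde K)^*\in\RR(G)$ for all such $K$ and all $G$, by induction on the number of vertices. We count the empty set as a simplex, so that $C(\widetilde K)^*$ is the augmented cochain complex, with a simplex $\tau$ in degree $-|\tau|$.

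Let $I$ be the vertex set, and $\EE$ the set of pairs of distinct vertices which do not span an edge. Put
$$N=\{\pm1\}^{\EE},\qquad\Gamma=N\rtimes G,\qquad A_v=\{\pm1\}^{\{\nu\in\EE\,:\,v\in\nu\}}\quad(v\in I).$$
The group $N$ acts on each $A_v$ by multiplication, and $\Gamma$ acts on $Y=\bigwedge_{v\in I}\widetilde{A_v}$. For $L\le N$ we have $Y^L=\bigwedge_v\widetilde{A_v^L}$. Propositions \ref{star}, \ref{closure} c) and \ref{strata} therefore give $C(Y_\fr)\in\RR(G)$.

We now identify this complex. A point of $Y$ other than the base point consists of a subset $\tau\subset I$, where the coordinates are $0$, and a point of $A_v\times(0,\infty)$ for each $v\notin\tau$. Its stabilizer in $N$ is generated by the factors indexed by the pairs $\nu\subset\tau$. This group is trivial exactly when $\tau$ is a simplex of $K$.

Let $\EE(\tau)$ be the set of $\nu\in\EE$ disjoint from $\tau$. An element of $\prod_{v\notin\tau}A_v$ assigns two signs to each $\nu\in\EE(\tau)$, and at most one sign to any other $\nu$. So its $N$-orbit is classified by the set $\epsilon\subset\EE(\tau)$ of pairs whose two signs differ. Thus $Y_\fr$ is the union of the base point and the open cells
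$$(\tau,\epsilon)\cong\R^{I\setminus\tau},\qquad\tau\in K,\quad\epsilon\subset\EE(\tau).$$

The stabilizer of $\tau$ fixes its vertices, so $\R^{I\setminus\tau}=\R^I-|\tau|$ as a representation of that stabilizer. Filter $Y_\fr$ by $|\tau|$ and apply Lemma \ref{filt}. It shows that $C(Y_\fr)\otimes S^{-\R^I}$ is a complex with permutation basis $(\tau,\epsilon)$, in degree $-|\tau|$. Its differentials are module maps, so they can be computed after forgetting the action. They are the cellular boundary maps
$$d(\tau,\epsilon)=\sum_{v\notin\tau,\ \tau\cup v\in K}\big(\tau\cup v,\ \epsilon\cap\EE(\tau\cup v)\big).$$

For $J\subset\EE(\tau)$, put $[\tau,J]=\sum_{\epsilon\subset J}(\tau,\epsilon)$. These elements form another basis which is permuted by $G$. If $v$ belongs to a pair in $J$, then every term of $d[\tau,J]$ indexed by $v$ occurs an even number of times. Hence $d[\tau,J]=\sum[\tau\cup v,J]$, where the sum is over the remaining $v$. Let $K_J$ be the full subcomplex of $K$ on the vertices which belong to no pair in $J$. We have shown that
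$$C(Y_\fr)\otimes S^{-\R^I}\cong\bigoplus_{[J]}\Ind_{G_J}^G C(\widetilde{K_J})^*,$$
where the sum is over the $G$-orbits of subsets $J\subset\EE$, and $G_J$ is the stabilizer. The summand for $J=\emptyset$ is $C(\widetilde K)^*$. All the others lie in $\RR(G)$ by induction. This proves the first assertion.

We thus have $C(X)^*\oplus P\cong P'$, where $P$ and $P'$ are sums of basic objects. By inflating to the product of the groups involved, we may assume that all of these come from a single group $\Gamma$. Theorem A follows from \eqref{formula} and \eqref{push}.
\end{proof}

\section{Computations with mod $2$ coefficients}\label{machines}

The aim of this section is to prove Theorem B for $\uF$.

\begin{defn}
A function $f\colon\N\to\Z$ is \emph{realizable} if there are a group $G$, and finitely many $\alpha_i,\beta_i\in RO(G)$ and $c_i\in\Z$, such that $f(n)=\sum_ic_i\dim\tH_G^{\alpha_i+n\beta_i}(S^0)$ for all $n\geq 0$.
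\end{defn}

Integer combinations of realizable functions are realizable, as one sees by inflating to a product of groups. If $f$ is realizable, so is $n\mapsto f(an+a')$ for $a,a'\in\N$. By Theorem A, the function $n\mapsto\dim\tH_G^{\alpha+n\beta}(X)$ is realizable for every finite pointed $G$-CW-complex $X$.

\subsection{Subspaces of polynomial rings}
Let $Q$ be an elementary abelian $2$-group, so that $H^*(Q;\F)=\F[x_1,\dots,x_s]$. We identify the characters of $Q$ with the linear forms $\ell$, and write $[\ell]$ for the corresponding representation. For $F\subset\{1,\dots,s\}$, we write $\F[x_F]$ for the subring generated by the $x_i$ with $i\in F$.

The map $EQ_+\to S^0$ and the Thom isomorphism give a map
$$\phi\colon\tH^\alpha_Q(S^0)\to H^{|\alpha|}(Q;\F),$$
which is multiplicative and natural in $Q$. It takes the Euler class $a_\ell\in\tH^{[\ell]}_Q(S^0)$ to $\ell$, and the orientation class $u_\ell\in\tH_Q^{[\ell]-1}(S^0)$ to $1$. We use three facts.

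\begin{lemma}\label{borel}
\begin{enumerate}
\item[a)] Let $V=[\ell_1]+\dots+[\ell_n]$ with all $\ell_i\ne0$. Then $\tH_Q^{V+*}(S^0)$ is spanned by the products $\prod_{i\in J}a_{\ell_i}\prod_{i\notin J}u_{\ell_i}$, for $J\subset\{1,\dots,n\}$.
\item[b)] If $|\alpha^L|\le-2$ for every subgroup $L\ne1$, then $\phi$ is an isomorphism in the grading $\alpha$.
\item[c)] If $\ell$ and $z$ are linearly independent, there is a class $\theta_\ell$ in the grading $[\ell]+[\ell+z]-[z]-1$ with $\phi(\theta_\ell)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement a) is due to Holler and Kriz \cite{HK17}; see \cite[Proposition 2.1]{HS24}.

In b), the spectrum $S^{-\alpha}\wedge\widetilde{EQ}$ is bounded below. Its geometric fixed points are either trivial or spheres of dimension at least $2$. So its homotopy Mackey functors vanish in degrees $\le1$, and it has no nonzero maps to $H\uF$ or $\Sigma H\uF$. Now use the cofibre sequence $EQ_+\to S^0\to\widetilde{EQ}$.

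For c), the class $a_\ell u_{\ell+z}+u_\ell a_{\ell+z}$ restricts to zero on $\ker z$. By the cofibre sequence $Q/\ker z_+\to S^0\to S^{[z]}$, it equals $a_z\theta_\ell$ for some $\theta_\ell$. Applying $\phi$ gives $z=z\,\phi(\theta_\ell)$.
\end{proof}

The subspaces in the next Proposition are not ideals, since the sets $F_t$ may be proper. This feature will provide the zero tests.

\begin{prop}\label{ranks}
For $t=1,\dots,h$, let $F_t\subset\{1,\dots,s\}$, and let $P_t=\prod_{\ell\in\Lambda_t}\ell^2$, where $\Lambda_t$ is a finite list of nonzero linear forms. Let $r(d)$ be the dimension of the degree $d$ part of
$$\sum_{t}P_t\cdot\F[x_{F_t}]\subset\F[x_1,\dots,x_s].$$
Then $d\mapsto r(d)+r(d+1)$ is realizable.
\end{prop}

\begin{proof}
Put $G=Q\times C_2^h$, and let $z_t$ be the character of the $t$-th new factor. Let $Q_t=Q\times C_2$ be the subgroup on which $z_{t'}=0$ for all $t'\ne t$. Put $W_t=2\sum_{\ell\in\Lambda_t}[\ell]$. The projections $G/Q\to G/Q_t$ and the inclusions $S^0\to S^{W_t}$ may be added after one suspension. Let $X$ be the cofibre of the resulting map
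$$\Sigma\,G/Q_+\longrightarrow\bigvee_t\Sigma\,{G/Q_t}_+\wedge S^{W_t}.$$
For $\alpha\in RO(G)$, consider the map
$$\Phi^\alpha=\sum_t a_{W_t}\circ\res^{Q_t}_Q\colon\ \bigoplus_t\tH_{Q_t}^{\alpha-W_t}(S^0)\longrightarrow\tH_Q^\alpha(S^0).$$
The long exact sequence of the cofibre gives
\begin{equation}\label{les}
\operatorname{rank}\Phi^\alpha+\operatorname{rank}\Phi^{\alpha+1}
=\dim\tH^\alpha_Q(S^0)+\sum_t\dim\tH_{Q_t}^{\alpha+1-W_t}(S^0)-\dim\tH_G^{\alpha+2}(X).
\end{equation}

For $m\ge1$, let $R_t$ be the list consisting of $m$ copies of each $x_i$ with $i\notin F_t$, together with all the lists $\Lambda_{t'}$ for $t'\ne t$. Define
$$\gamma=2m\sum_{i=1}^s[x_i]+\sum_tW_t+\sum_t\sum_{\ell\in R_t}\big([\ell+z_t]-[\ell]-[z_t]+1\big),\qquad\alpha(m,d)=\gamma-|\gamma|+d.$$
Then $\alpha(m,d)$ is an affine function of $(m,d)$, and has dimension $d$. We claim that
\begin{equation}\label{rk}
\operatorname{rank}\Phi^{\alpha(m,d)}=r(d)\qquad\text{whenever } 2m\ge d+2.
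\end{equation}
The Proposition follows by putting $\alpha=\alpha(d+2,d)$ in \eqref{les}, because each term on the right is then a realizable function of $d$.

Write $\alpha=\alpha(m,d)$. The $t$-th term of the double sum in $\gamma$ restricts to zero on any subgroup where $z_t=0$. Hence $|\alpha^L|\le d-2m$ for $1\ne L\le Q$. By Lemma \ref{borel} b), $\phi$ identifies the target of $\Phi^\alpha$ with the polynomials of degree $d$.

Fix $t$, and write $z=z_t$, $F=F_t$, $R=R_t$. On $Q_t$, up to an integer, we have
$$\alpha-W_t=2m\sum_{i\in F}[x_i]+\sum_{\ell\in R}\big([\ell]+[\ell+z]-[z]\big).$$
Since $\phi(a_{W_t})=P_t$, it suffices to show that the image of $\phi$ on $\tH_{Q_t}^{\alpha-W_t}(S^0)$ is the part of $\F[x_F]$ of degree $d-\deg P_t$.

Each monomial $\prod_{i\in F}x_i^{c_i}$ of this degree has $c_i\le2m$, and is the image of
$$\prod_{i\in F}a_{x_i}^{c_i}u_{x_i}^{2m-c_i}\prod_{\ell\in R}\theta_\ell.$$

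Conversely, let $p=\phi(y)$ lie in the image. The class $a_z^{|R|}y$ lies in a grading $V+*$, where
$$V=2m\sum_{i\in F}[x_i]+\sum_{\ell\in R}([\ell]+[\ell+z]).$$
By Lemma \ref{borel} a), $z^{|R|}p$ is a sum of products of sublists of the linear forms in $V$. Take $v\in Q_t$ with $z(v)=1$ and $x_i(v)=0$ for all $i\in F$. Exactly $|R|$ of the forms in $V$ are nonzero on $v$, namely one from each pair $\ell,\ell+z$. So if we translate the variables by $\lambda v$, for an indeterminate $\lambda$, then $z^{|R|}p$ has degree at most $|R|$ in $\lambda$. The factor $z^{|R|}$ already has degree $|R|$. Hence $p$ is invariant under this translation. The vectors $v$ span the common kernel of the $x_i$ with $i\in F$, and so $p\in\F[x_F]$. This proves \eqref{rk}.
\end{proof}

\subsection{Counter machines}
We use counter machines in which the sum of the counters is constant.

\begin{defn}
A \emph{token machine} has finitely many counters, each holding some tokens, and finitely many states. There are a starting state $q_0$, an accepting state $q_1$ and a rejecting state. Every state $q$ other than the last two has an instruction $(i,j,q',q'')$. This means: if counter $i$ is nonempty, move one token from $i$ to $j$ and go to $q'$; otherwise go to $q''$. We allow $i=j$.
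\end{defn}

For $w\in\N^c$, write $|w|$ for the sum of its entries.

\begin{lemma}\label{token}
Let $L\subset\N^c\setminus\{0\}$ be decidable in linear space. There are an integer $\kappa\ge1$ and a token machine with $c+1$ input counters, with the following properties when it is started with $(w,\rho)$ on the input counters and the other counters empty.
\begin{enumerate}
\item[a)] It accepts if and only if $w\in L$ and $\rho=\kappa|w|$.
\item[b)] If it accepts, then it has found every input counter empty at least once, and it ends with all counters at their initial values.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard simulation of Turing machines by machines which increment, decrement and test counters \cite{FMR68}. A tape of length $O(\log(|w|+2))$ is cut into a bounded number of blocks, each stored in a counter as a number of size $O(|w|+1)$. The head is moved by doubling and halving. Thus $L$ is decided by a counter machine whose counters have sum at most $(\kappa+1)|w|$ for $w\neq0$, for some constant $\kappa$. We may assume that this machine ends by restoring its input and clearing its other counters.

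The token machine first empties the $c$ counters holding $w$ into new counters. For each token so moved, it moves $\kappa$ tokens from the last input counter to a reservoir. It rejects unless the last input counter is exhausted exactly at the end of this process. It then simulates the counter machine on the copy of $w$. An increment is a move from the reservoir, with rejection if the reservoir is empty, and a decrement is a move to the reservoir. If the simulated machine accepts, the token machine moves all tokens back and accepts.
\end{proof}

\begin{theorem}\label{univ2}
Every function $f\colon\N\to\Z$ which is computable in linear space is realizable.
\end{theorem}

\begin{proof}
By separating the positive and negative parts, we may assume $f\ge0$. Choose $c\ge1$ with $f(n)\le(n+2)^c$ for all $n$. Let $L$ be the set of $w=(w_0,\dots,w_c)$ such that, for some $n\ge0$,
$$|w|=c(n+2),\qquad w_1,\dots,w_c<n+2,\qquad\sum_{i=1}^cw_i(n+2)^{i-1}<f(n).$$
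This set is decidable in linear space, and it has exactly $f(n)$ elements with $|w|=c(n+2)$. Take $\kappa$ and a token machine for $L$ as in Lemma \ref{token}.

Consider the polynomial ring with a variable $x_i$ for each counter and variables $y_q,h_q$ for each state. Write $\F[x]$ for the subring on all the $x_i$. To a state $q$ with instruction $(i,j,q',q'')$ we attach the four subspaces
$$y_q^2(x_i+h_q)^2\,\F[x],\quad h_q^2(y_q+x_j)^2\,\F[x],\quad(h_q+y_{q'})^2\,\F[x],\quad(y_q+y_{q''})^2\,\F[x_l:l\ne i].$$
The last is omitted if $q''=q$. Let $U$ be the sum of all these subspaces. It is spanned by binomials, which we regard as the directed edges
$$y_q^2x_i^2\mu\to y_q^2h_q^2\mu,\qquad y_q^2h_q^2\mu\to h_q^2x_j^2\mu,\qquad h_q^2\mu\to y_{q'}^2\mu,\qquad y_q^2\mu'\to y_{q''}^2\mu'$$
of a graph on the set of all monomials. Here $\mu$ is a monomial in $\F[x]$, and $\mu'$ is one not involving $x_i$. The quotient of the polynomial ring by $U$ has the connected components of this graph as a basis.

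Let $\F[x_{\mathrm{in}}]$ be the subring on the input counters, and put
$$U_0=y_{q_0}^2\F[x_{\mathrm{in}}],\qquad U_1=y_{q_1}^2\F[x_{\mathrm{in}}].$$
Let $g(d)$ be the number of components, in degree $d$, which contain both a monomial of $U_0$ and a monomial of $U_1$. By inclusion and exclusion,
$$g(d)=\dim(U+U_0)_d+\dim(U+U_1)_d-\dim(U+U_0+U_1)_d-\dim U_d.$$
All four spaces have the form required in Proposition \ref{ranks}. So $g(d)+g(d+1)$ is realizable.

It remains to compute $g$. Every monomial is the source of at most one edge, and the monomials of $U_1$ are the source of none. Therefore a monomial lies in the component of a given monomial of $U_1$ if and only if the directed path which starts at the former ends at the latter.

Consider a monomial $y_{q_0}^2x^{2e+\epsilon}$ of $U_0$, where the entries of $\epsilon$ are $0$ or $1$. The path which starts there follows the run of the machine on the input $e$, with $y_q^2x^{2e'+\epsilon}$ standing for the state $q$ and counter values $e'$. The one exception is that the path stops if the machine finds a counter $i$ empty and $\epsilon_i=1$. By Lemma \ref{token} b), the path reaches $U_1$ if and only if $\epsilon=0$ and $e$ is accepted. In that case it ends at $y_{q_1}^2x^{2e}$, so different accepted inputs lie in different components.

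Thus $g(d)=0$ for odd $d$, and $g(2+2k)$ is the number of accepted inputs with $k$ tokens. For $d=2+2(\kappa+1)c(n+2)$ we obtain $g(d)+g(d+1)=f(n)$.
\end{proof}

\section{Computations with integer and Burnside ring coefficients}\label{coeff}

We next recover the mod $2$ Betti numbers from the other two coefficient systems. The intermediate step is the Mackey functor $\uZ^*$, with value $\Z$ at every orbit, identity transfers, and restrictions given by the index. Cohomology with $\uZ^*$-coefficients is computed as in \eqref{formula}, with coinvariants in place of invariants.

\begin{prop}\label{integer}
For $\alpha\in RO(G)$, there are isomorphisms
$$\tH^\alpha_G(S^0;\uF)\cong\tH_{G\times C_2}^{\alpha+\sigma}(S^0;\uZ)\cong\tH_{G\times C_2}^{1-\alpha-\sigma}(S^0;\uZ^*)^*,$$
where the last group is an $\F$-vector space and we take its dual.
\end{prop}

\begin{proof}
We work with integral chains. The $C_2$-invariants of $S^\sigma$ form the complex $\Z\xrightarrow{2}\Z$ in degrees $1$ and $0$. So do the $C_2$-coinvariants of $S^{1-\sigma}$. Invariants and coinvariants of permutation modules are free, and commute with reduction mod $2$. The two groups for $G\times C_2$ are therefore $H_0$ of the mod $2$ complexes $(S^\alpha)^G$ and $(S^{-\alpha})_G$. These complexes are dual to each other.
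\end{proof}

\begin{prop}\label{burnside}
For every $G$ there are finitely many homomorphisms $\pi_i\colon\Gamma_i\to G$ and integers $c_i$ such that, for all $\alpha\in RO(G)$,
$$b\big(\tH_G^\alpha(S^0;\uZ^*)\big)=\sum_ic_i\;b\big(\tH_{\Gamma_i}^{\pi_i^*\alpha}(S^0;\uA)\big).$$
\end{prop}

\begin{proof}
Let $\pi\colon\Gamma\to G$ be a surjection with Abelian kernel $N$. For a finite $G$-set $T$, let $\uA_\pi(T)$ be the Grothendieck group of finite $\Gamma$-sets over $T$. This defines a $G$-Mackey functor, and the $N$-fixed points of $H\uA$ form the spectrum $H\uA_\pi$. Hence
$$\tH_\Gamma^{\pi^*\alpha}(S^0;\uA)\cong\tH_G^\alpha(S^0;\uA_\pi).$$
Let $\uA_\pi^\fr\subset\uA_\pi$ be spanned by the $\Gamma$-sets on which $N$ acts freely. Restrictions and transfers preserve the stabilizers in $N$. Sorting the points of a $\Gamma$-set by these stabilizers, as in the tom Dieck splitting, gives
$$\uA_\pi\cong\bigoplus_{[L]}\Ind_{G_L}^G\uA^\fr_{\pi_L},\qquad\pi_L\colon\Gamma_L/L\to G_L,$$
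in the notation of \eqref{split}. Cohomology with coefficients in an induced Mackey functor is cohomology for the subgroup, and $b$ is additive on direct sums. By induction on $|N|$, the function $b(\tH^\alpha_G(S^0;\uA^\fr_\pi))$ is therefore a combination of the required form.

We now choose $\pi$ so that $\uA_\pi^\fr=\uZ^*$. For an involution $g\in G$, let $G\to C_2\wr\Sigma_n$ be the monomial embedding associated with the subgroup $\langle g\rangle$, of index $n$. Pull back the extension $C_4\wr\Sigma_n\to C_2\wr\Sigma_n$ along it. The element $g$ fixes the trivial coset and has a nontrivial coordinate there, so none of its lifts is an involution. Let $\Gamma$ be the fibre product of these extensions over all involutions $g$. It is a $2$-group, and its kernel $N$ is elementary abelian.

Every involution of $\Gamma$ lies in $N$, so every nontrivial subgroup meets $N$. A $\Gamma$-set on which $N$ acts freely is thus free. It follows that $\uA^\fr_\pi(T)=\Z[T]_G$, which is the Mackey functor $\uZ^*$.
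\end{proof}

\begin{theorem}\label{univ}
Theorem B holds for $\uZ$ and for $\uA$.
\end{theorem}

\begin{proof}
For $\uZ$, combine Theorem \ref{univ2} with the first isomorphism of Proposition \ref{integer}. For $\uA$, use the second isomorphism, and apply Proposition \ref{burnside} to $G\times C_2$. This expresses $f$ through the cohomology of a point for finitely many groups $\Gamma_i$, in gradings which are affine functions of $n$. Now replace $G$ by $\prod_i\Gamma_i$, let $H_i=\Gamma_i$, and inflate the gradings along the projections.
\end{proof}

\section{Applications}\label{appl}

We finish by deducing Theorem C, and by showing that Theorem B is close to optimal.

\begin{theorem}\label{hard}
There is a finite $2$-group for which statements a), b) and c) of Theorem C hold.
\end{theorem}

\begin{proof}
Code quantified Boolean formulas by natural numbers, and let $f_1$ be the characteristic function of the true ones. It is computable in linear space, and it is PSPACE-complete under logarithmic space reductions \cite{SM73}.

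Enumerate the Turing machines with binary alphabet. Put $f_2(2^e(2t+1))=1$ if the $e$-th machine halts on the empty input within $\log_2(t+1)$ steps, and put $f_2(n)=0$ in all other cases. This function is also computable in linear space.

Apply Theorem B to $f_1$ and $f_2$, with each of the three coefficient systems, and let $G$ be the product of the resulting groups. The formulas carry over to $G$, by inflation for the constant coefficients and by passing to subgroups for $\uA$.

The value $f_1(n)$ is a fixed integer combination of a fixed number of Betti numbers, whose gradings are computable from $n$ in logarithmic space. This proves a).

The arithmetic operations, including division \cite{CDL01}, are computable in space logarithmic in the length of the input. So is any function given by a table. If the Betti numbers were given by tables, then every problem in PSPACE could be solved in logarithmic space. This contradicts the space hierarchy theorem, and proves b).

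Substitute $n=2^e(2t+1)$ in the formula for $f_2$. We obtain a combination of Betti numbers in the gradings $(\alpha_i+2^e\beta_i)+t\,2^{e+1}\beta_i$. It vanishes for all $t\geq0$ if and only if the $e$-th machine does not halt. This proves c).
\end{proof}

\begin{prop}\label{upper}
Let $G$ be any finite group. Then $\dim\tH^\alpha_G(S^0;\uF)$ is computable in space $O(k^2)$, where $k$ is the length of the binary description of $\alpha$.
\end{prop}

\begin{proof}
We use cell structures of the type studied by Bj\"orner and Ziegler \cite{BZ92}. Let $V$ be an irreducible representation. Fix a finite $G$-invariant set $\Lambda$ of nonzero linear functionals on $V$, such that $0$ and each proper subspace $V^g$ is an intersection of some of their kernels.

For $v=(v_1,\dots,v_n)\in V^n$ and $\lambda\in\Lambda$, record the first index $j$ with $\lambda(v_j)\ne0$ and the sign of this number. Record $j=\infty$ if there is no such index. The vectors with a given record form a relatively open convex polyhedral cone. Its closure consists of the vectors whose record, at each $\lambda$, is either the same or has a larger index. Indeed, these vectors form a closed set, and adding to any of them a positive multiple of a vector of the cone gives a vector of the cone.

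The nonzero cones thus cut $S(V^n)$ into a regular CW-complex with at most $(2n+1)^{|\Lambda|}$ cells. If $g$ preserves a cone, then by averaging it fixes a point of that cone. Since $(V^g)^n$ is a union of cones, $g$ then fixes the whole cone. So this is a $G$-CW-structure.

The conditions which a record imposes on each coordinate $v_j$ are taken from a finite list independent of $n$. Hence one can decide in space $O(\log(n+2))$ whether a record occurs, find the dimension of its cell, and test whether one cell is a face of another. For a regular CW-complex, these data determine the mod $2$ boundary maps.

Now take the tensor product of the augmented chain complexes, or their duals, over the irreducible representations. By \eqref{formula}, the required dimension is determined by the sizes and ranks of two matrices over $\F$. These have size $2^{O(k)}$, and their entries are computable in space $O(k)$. The rank of an $N\times N$ matrix over $\F$ is computable in space $O(\log^2N)$ \cite{Mul87,Bor77}, and the result follows.
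\end{proof}

The realizable functions therefore include all those computable in linear space, and each of them is computable in quadratic space.

\begin{thebibliography}{FMR68}

\bibitem[Ani85]{Ani85} D. J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. 122 (1985), 87--112.

\bibitem[BGa23]{BGa23} P. Balmer and M. Gallauer, \emph{Permutation modules, Mackey functors, and Artin motives}, in: Representations of Algebras and Related Structures, EMS Press, 2023.

\bibitem[BD24]{BD24} S. Basu and P. Dey, \emph{Equivariant cohomology for cyclic groups}, arXiv:2403.00362.

\bibitem[BG19]{BG19} S. Basu and S. Ghosh, \emph{Computations in $C_{pq}$-Bredon cohomology}, Math. Z. 293 (2019).

\bibitem[BZ92]{BZ92} A. Bj\"orner and G. M. Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. 5 (1992), 105--149.

\bibitem[Bor77]{Bor77} A. Borodin, \emph{On relating time and space to size and depth}, SIAM J. Comput. 6 (1977), 733--744.

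\bibitem[Bre67]{Bre67} G. E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[CDL01]{CDL01} A. Chiu, G. Davida and B. Litow, \emph{Division in logspace-uniform $NC^1$}, Theor. Inform. Appl. 35 (2001), 259--275.

\bibitem[DP61]{DP61} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem[DH26]{DH26} D. Dugger and C. Hazel, \emph{The Bredon equivariant cohomology of a point for cyclic groups}, arXiv:2602.18680.

\bibitem[FL04]{FL04} K. K. Ferland and L. G. Lewis, \emph{The $RO(G)$-graded equivariant ordinary homology of $G$-cell complexes with even-dimensional cells for $G=\Z/p$}, Mem. Amer. Math. Soc. 167 (2004).

\bibitem[FMR68]{FMR68} P. C. Fischer, A. R. Meyer and A. L. Rosenberg, \emph{Counter machines and counter languages}, Math. Systems Theory 2 (1968), 265--283.

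\bibitem[Gra12]{Gra12} \L. Grabowski, \emph{Vanishing of $\ell^2$-cohomology as a computational problem}, arXiv:1202.1162.

\bibitem[HS24]{HS24} M. Hausmann and S. Schwede, \emph{Representation-graded Bredon homology of elementary abelian $2$-groups}, arXiv:2403.05355.

\bibitem[HHR16]{HHR16} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016), 1--262.

\bibitem[HK17]{HK17} J. Holler and I. Kriz, \emph{On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\Z/2$}, Algebr. Geom. Topol. 17 (2017), 741--763.

\bibitem[KT76]{KT76} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem[Kri20]{Kri20} S. Kriz, \emph{Notes on equivariant homology with constant coefficients}, Pacific J. Math. 309 (2020).

\bibitem[Lew88]{Lew88} L. G. Lewis, \emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\Z/p$ actions}, Lecture Notes in Math. 1361, Springer, 1988, 53--122.

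\bibitem[MM82]{MM82} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem[Mul87]{Mul87} K. Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987), 101--104.

\bibitem[SM73]{SM73} L. J. Stockmeyer and A. R. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem[Zen17]{Zen17} M. Zeng, \emph{Equivariant Eilenberg--Mac Lane spectra in cyclic $p$-groups}, arXiv:1710.01769.

\bibitem[Zha26]{Zha26} D. Zhang, \emph{Complete $RO$-graded Tambara functor of $H\underline{\Z}$ for cyclic groups}, arXiv:2610.37885.

\end{thebibliography}

\end{document}
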